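# Sharp thresholds for dispersion of small solutions of NLS with periodic potential in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the powers $p$ for which small solutions of the nonlinear Schrödinger equation with a smooth nonconstant periodic potential inherit the dispersion of the linear equation. The answer depends neither on the potential nor on the sign of the nonlinearity. For data in $L^1\cap H^1$ the threshold is $p=4$. Above it, solutions decay like $t^{-1/3}$ and scatter. Below it, and so for the cubic equation, generic small solutions decay at no algebraic rate. For data in $H^1$ the threshold for global space-time bounds is $p=7$, so the estimate of Cuccagna and Visciglia is optimal. Most of the work goes into constructing small moving solitary waves which live longer than any power of their width.

## §1 Introduction

Let $H=-\frac{d^2}{dx^2}+P(x)$, with $P$ real, smooth, nonconstant and of period 1. We study
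$$iu_t=Hu-\mu f(u),\qquad f(u)=|u|^{p-1}u,\qquad u(0)=u_0,\tag{1.1}$$
with $\mu=\pm1$ and $p\ge3$. There is $r_0>0$ such that for $\|u_0\|_{H^1}<r_0$ this problem has a unique solution in $C(\mathbb R,H^1)$. It depends continuously on $u_0$ and satisfies $\|u(t)\|_{H^1}\le C\|u_0\|_{H^1}$, see [Caz]. Set $X=L^1\cap H^1$. Call a solution *slow* if
$$\int_0^\infty\|u(t)\|_\infty^q\,dt=\infty\quad\text{for every }q\in[1,\infty).$$
A slow solution has $\limsup_{t\to\infty}t^b\|u(t)\|_\infty=\infty$ for every $b>0$.

**Main Theorem.** *For every $P$ as above and for both signs of $\mu$:*

1. *If $p>4$ and $\|u_0\|_X$ is small, then $\|u(t)\|_\infty\le C\langle t\rangle^{-1/3}\|u_0\|_X$, and $e^{itH}u(t)$ converges in $H^1$ as $t\to\pm\infty$.*
2. *If $3\le p<4$, the data of slow solutions form a dense $G_\delta$ subset of the ball $\|u_0\|_X<r_0$ of $X$.*
3. *If $3\le p<7$, they form a dense $G_\delta$ subset of the ball $\|u_0\|_{H^1}<r_0$ of $H^1$.*

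With nonlinear applications in view, Cuccagna [Cu] proved
$$\|e^{-itH}\|_{L^1\to L^\infty}\le C\max\{|t|^{-1/2},|t|^{-1/3}\},\tag{1.2}$$
extending the finite band result of Firsova [F]. Cuccagna and Visciglia [CV] deduced that for $p\ge7$ small $H^1$ solutions belong to $L^6_tL^\infty_x$ and scatter. To our knowledge this was the best result for (1.1). Claim 1 lowers 7 to 4 for integrable data, and claims 2 and 3 show that neither number can be lowered.

The contrast with $P=0$ is strong. There, $p\ge5$ suffices in $H^1$, and small cubic solutions decay like $t^{-1/2}$ in the weighted spaces of Hayashi and Naumkin [HN]. That estimate also fails here, see Remark 3.3. We do not treat $p=4$ in $X$. Claim 3 rules out space-time bounds, but for $5\le p<7$ it does not decide whether $e^{itH}u(t)$ converges.

For the discrete NLS, decay was proved by Stefanov and Kevrekidis [SK] for $p\ge7$, and by Mielke and Patz [MP] for $p>4$ and summable data. Claim 1 follows the strategy of [MP], which is to improve the $L^q$ estimates given by interpolation.

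The source of claims 2 and 3 is an inflection point of the band function. At distance $\xi$ from it, an envelope soliton of width $1/\lambda\gg1/\xi$ has amplitude $(\xi\lambda^2)^{1/(p-1)}$. It can be small in $L^1$ if $p<4$ and in $H^1$ if $p<7$. The role of such points for moving waves on lattices was pointed out in [PR]. These solitons resonate with every band, so they are not expected to be exact solutions. The envelope approximation is justified in [BSTU] on the natural time scale of the envelope. Moving pulses with small tails are constructed on long intervals in [PS], and for a wave equation in [DPS]. Long time stability on the lattice is studied in [BF].

Here we need finite mass solutions which stay near the soliton for times $\lambda^{-N}$, with $N$ arbitrary. There is no finite speed of propagation, the conserved quantities are not coercive, and for $p>5$ the envelope soliton is exponentially unstable. We therefore prescribe no initial datum. Instead we invert the linearized equation by Fourier transform in time, along a line at distance about $\lambda^N$ from the real axis. We show that a bad line carries an approximate eigenvector concentrated at the carrier frequency. We then bound the number of bad lines by a quantitative form of the Pontryagin–Krein count of unstable eigenvalues (see [KKS] for the classical count). This requires no spectral or nonresonance hypothesis.

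In §3 the Main Theorem is reduced to two statements. One is proved in §§4–8 and the other in §9.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants never depend on $\lambda$ or $t$. The symbol $o(\cdot)$ refers to $\lambda\to0$, and $O(\lambda^\infty)$ means $O(\lambda^M)$ for all $M$. We set $D=-i\partial$ and $\mathbb T=\mathbb R/\mathbb Z$.

## §2 Band function, Bloch function and quasimomentum

Adding a constant to $P$, we assume that the spectrum $\Sigma$ of $H$ has infimum 0. Let $H(k)=(D_x+k)^2+P$ on $L^2(\mathbb T)$. The following facts are classical, see [Ea, MO].

The eigenvalues of $H(k)$ are the roots of $\Delta(E)=2\cos k$. The discriminant $\Delta$ is entire, and $\Delta',\Delta''$ are bounded on $[-1,\infty)$. The set $\Sigma=\{|\Delta|\le2\}$ is a union of bands $\Sigma_n$, $n\ge0$, with endpoints $(n\pi)^2+O(1)$ and $((n+1)\pi)^2+O(1)$. Each band is mapped monotonically onto $[-2,2]$ by $\Delta$. The zeros of $\Delta^2-4$ are simple on $\partial\Sigma$ and double where two bands touch. By Borg's theorem some gap is open.

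The quasimomentum $k(E)$ maps the upper half plane analytically into itself and is continuous up to $\mathbb R$. It satisfies $2\cos k(E)=\Delta(E)$ and $k(E)/\sqrt E\to1$ at infinity. It maps $\Sigma_n$ increasingly onto $[n\pi,(n+1)\pi]$. On $\mathbb R$, the function $\gamma=\operatorname{Im}k$ vanishes exactly on $\Sigma$. So in the interior of $\Sigma$ the Herglotz representation gives
$$\varrho(E):=k'(E)=\frac1\pi\int_{\mathbb R}\frac{\gamma(s)}{(s-E)^2}\,ds.\tag{2.1}$$
The band function $E(k)$ is the even function which inverts $k(E)$ on the bands.

By Rellich's theorem [Ka, VII.3], for $k\in\mathbb R$ the eigenvalues of $H(k)$ can be labelled as analytic *branches* $E_j(k)$, with analytic normalized eigenfunctions. Finitely many branches meet any compact set of the $(k,E)$ plane. At energies interior to $\Sigma$, a branch is a local inverse of $\pm k(E)+2\pi l$, with $l\in\mathbb Z$. For the plus sign,
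$$E_j'=1/\varrho,\qquad E_j''=-\varrho'/\varrho^3,\qquad E_j'''=-\varrho''/\varrho^4\ \text{ where }\varrho'=0.\tag{2.2}$$

The third claim below is due to Korotyaev, see [Cu, Theorem 3.4]. See [DFY] for the discrete case.

**Lemma 2.1.**

1. *In the interior of $\Sigma$ we have $\varrho''\gtrsim\langle E\rangle^{-4}$ and $\varrho^3\lesssim1+|\varrho'|$.*
2. *Two eigenvalues of $H(k)$ differ by at least $C^{-1}\operatorname{dist}(k,\pi\mathbb Z)$.*
3. *$E_j''$ and $E_j'''$ have no common zero.*

*Proof.* For the first inequality, differentiate (2.1) twice and keep only $s\in[-2,-1]$.

For $E\in\Sigma$ we have $\gamma(s)\lesssim|s-E|^{1/2}$. If $s\ge-1$ this follows from $\gamma^2\le|\Delta|-2$ off $\Sigma$, and otherwise from the asymptotics of $k$. Put
$$I_l^\pm=\int_{\pm(s-E)>0}\gamma(s)|s-E|^{-l}\,ds.$$
Then $I_2^\pm\le RI_3^\pm+CR^{-1/2}$ for all $R>0$, so $(I_2^\pm)^3\lesssim I_3^\pm$. The band lengths are bounded below, hence one of $I_3^\pm$ is $O(1)$. Since $\frac\pi2\varrho'=I_3^+-I_3^-$, the second inequality follows.

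Between two eigenvalues $E<\tilde E$ of $H(k)$ there is a critical point of $\Delta$ with $|\Delta|\ge2$. Thus $2-2|\cos k|\lesssim|\tilde E-E|^2$, which is claim 2.

Claim 3 follows from (2.2) at interior energies. On $\partial\Sigma$ we have $E_j'=0$ and $\Delta'E_j''=\pm2$. ∎

Call a zero of $\varrho'$ an *inflection energy*. Its *velocity* is $1/\varrho$ and its *coefficient* is $\varrho''/(2\varrho^4)>0$. Such energies exist, since $\varrho\to\infty$ at both ends of a bounded component of $\Sigma$. Fix the velocity $c_*$ of one of them.

By convexity, a component of $\Sigma$ contains at most one inflection energy, and $\varrho$ is minimal there. If its velocity is $c_*$, all bands of that component have length at most $\pi c_*$. So finitely many inflection energies have velocity $c_*$. We make the following choice, which is needed in §6.

> Among the inflection energies of velocity $c_*$, keep those with the smallest coefficient $e$. Let $E_*$ be the lowest of these, and let $k_*=k(E_*)$.

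Then
$$E(k_*+\delta)=E_*+c_*\delta-\tfrac e3\delta^3+O(\delta^4).\tag{2.3}$$
Let $w(k,x)$ be a normalized eigenfunction of $H(k)$ for $E(k)$, analytic near $k_*$. The current of the Bloch function $e^{ikx}w$ is constant in $x$ and equals $E'(k)/2$. So $w$ has no zeros for $k$ near $k_*$.

## §3 Reduction of the Main Theorem

Claim 1 rests on the following estimate. Interpolation of (1.2) with the $L^2$ bound would give only $t^{-1/6}$.

**Theorem 3.1.** *For every $\delta>0$ and $t\ge1$,*
$$\|e^{-itH}h\|_4\le C_\delta t^{-1/4+\delta}(\|h\|_1+\|h\|_2).$$

For the other claims, fix $\theta\in(0,1)$. For small $\lambda>0$ set
$$\xi=\lambda^\theta,\quad \varepsilon=\lambda/\xi,\quad \kappa=k_*-\mu\xi,\quad c=E'(\kappa),$$
$$\nu=\tfrac12|E''(\kappa)|\lambda^2,\quad\omega=E(\kappa)-\mu\nu,\quad g=\int_0^1|w(\kappa,x)|^{p+1}dx,\quad a=(\nu/g)^{1/(p-1)}.$$
By (2.3), $\mu E''(\kappa)>0$ and
$$\nu\approx\xi\lambda^2=\xi^3\varepsilon^2,\qquad a\approx\lambda^{(2+\theta)/(p-1)}\ge\lambda^{3/2}.\tag{3.1}$$
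Let $Q(y)\approx e^{-|y|}$ be the positive even solution of $-Q''+Q=Q^p$.

**Theorem 3.2.** *Let $3\le p<5+2\theta$ and $N\ge4$. For all small $\lambda$ there is a solution of (1.1) with*
$$\|u_0\|_{H^1}\lesssim a\lambda^{-1/2},\qquad\|xu_0\|_2\lesssim a\lambda^{-3/2},\tag{3.2}$$
$$\sup_{|t|\le\lambda^{-N}}\big\|u(t,x)-ae^{i(\kappa x-\omega t)}w(\kappa,x)Q(\lambda(x-ct))\big\|_\infty=o(a).\tag{3.3}$$

*Proof of claim 1.* Choose $b$ with $1/p<b<\frac13(1-\frac1p)$, which is possible as $p>4$. Use (1.2), Theorem 3.1 and Hölder's inequality for $t\ge1$, and the Sobolev embedding for $t\le1$. This gives
$$\langle t\rangle^{1/3}\|e^{-itH}h\|_\infty+\langle t\rangle^b\|e^{-itH}h\|_p\lesssim\|h\|_X.$$
Let $A(T)$ be the supremum on $[0,T]$ of $\langle t\rangle^{1/3}\|u\|_\infty+\langle t\rangle^b\|u\|_p+\|u\|_{H^1}$. Since $(p-1)/3>pb$,
$$\|f(u)\|_X\lesssim\|u\|_p^p+\|u\|_\infty^{p-1}\|u\|_{H^1}\lesssim A(T)^p\langle t\rangle^{-pb}.$$
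As $pb>1$, Duhamel's formula yields $A(T)\lesssim\|u_0\|_X+A(T)^p$. By continuity, $A(\infty)\lesssim\|u_0\|_X$ for small data. Then $f(u)\in L^1_tH^1_x$, which gives scattering. Negative times follow by conjugation. ∎

*Proof of claims 2 and 3.* Choose $\theta$ with $p<3+\theta$ for claim 2, and with $p<5+2\theta$ for claim 3. Denote by $v$ the solution in Theorem 3.2. By (3.2), $\|v(0)\|_1\lesssim a/\lambda$. So by (3.1), $v(0)\to0$ in $X$, respectively in $H^1$, as $\lambda\to0$.

For positive integers $q,M$, let $\mathcal F_{q,M}$ be the set of data in the ball with $\int_0^\infty\|u\|_\infty^q\,dt\le M$. These sets are relatively closed. Since solutions are bounded, their union is the set of data whose solutions are not slow. By Baire's theorem it suffices to show that each has empty interior.

Suppose $u_0$ is an interior point. Take $N>3q/2$ and $T=\lambda^{-N}$. By (3.1) and (3.3), we can fix $\lambda$ so small that $\int_0^T\|v\|_\infty^q\,dt>M$ and $u_0+v_j(0)\in\mathcal F_{q,M}$ for all integers $j$. Here $v_j=v(t,x-j)$, which also solves (1.1). Let $u_j$ be the solution with datum $u_0+v_j(0)$.

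As $j\to\infty$, we have $f(u+v_j)-f(u)-f(v_j)\to0$ in $L^1([0,T],L^2)$. By Gronwall's inequality and the uniform $H^1$ bounds, $u_j-u-v_j\to0$ on $[0,T]$ in $L^2$, and hence in $L^\infty$. Since $u(t,x+j)\to0$, we get $\liminf_j\|u_j(t)\|_\infty\ge\|v(t)\|_\infty$. Fatou's lemma contradicts $u_j(0)\in\mathcal F_{q,M}$. ∎

**Remark 3.3.** Let $p=3$ and $0\le s<1$, and take $\theta>2s-1$. By (3.2), the data of Theorem 3.2 tend to 0 in the norm $\|u_0\|_{H^1}+\||x|^su_0\|_2$. Hence no estimate $\|u(t)\|_\infty\le Ct^{-b}$ with $b>0$ holds uniformly near 0 in this space. For $P=0$ and $s>1/2$ it holds with $b=1/2$, by [HN].

## §4 Proof of Theorem 3.2

We treat $z=x-ct\in\mathbb R$ and $x\in\mathbb T$ as independent variables, as in [PS, DPS]. Set
$$L(\zeta)=H(\kappa+\zeta)-c\zeta-\omega,\qquad L=L(D_z).$$
The eigenvalues of $L(\zeta)$ are $m_j(\zeta)=E_j(\kappa+\zeta)-c\zeta-\omega$. We write $m(\zeta)$ for the one given by (2.3). We will solve
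$$i\partial_t\mathcal U=L\mathcal U-\mu f(\mathcal U)\quad\text{on }\mathbb R_t\times\mathbb R_z\times\mathbb T_x\tag{4.1}$$
for $|t|<2/\sigma_0$, where $\sigma_0=\lambda^N$.

Given $U(z,x)$, the real linear map $W\mapsto\mu f'(U)W$ acts on the pair $(W,\overline W)$ by the Hermitian matrix
$$\mathcal V=\frac\mu2|U|^{p-3}\begin{pmatrix}(p+1)|U|^2&(p-1)U^2\\(p-1)\overline U^2&(p+1)|U|^2\end{pmatrix}.$$

We state two lemmas, which are proved later. The first gives an approximate solution.

**Lemma 4.1.** *For every $n$ and all small $\lambda$ there is a smooth $U(z,x)$, supported in $|z|\le\lambda^{-2}$, such that:*

1. *$U=aQ(\lambda z)w(\kappa,x)+o(a)$ uniformly, and $|\partial^\beta U|\lesssim ae^{-\lambda|z|}$ for $|\beta|\le2$.*
2. *$\mathcal R=LU-\mu f(U)$ satisfies $\|\mathcal R\|_{C^2}\lesssim\varepsilon^n$.*
3. *$\mathcal V$ is smooth and $|\partial_z^j\mathcal V|\le C_j\nu\lambda^je^{-\lambda|z|}$ for all $j\ge0$. The constant $C_0$ does not depend on $n$.*

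Let $\overline LW=\overline{L\overline W}$ and $\sigma_3=\operatorname{diag}(1,-1)$. On $L^2(\mathbb R\times\mathbb T,\mathbb C^2)$ consider
$$\mathcal H_0=\operatorname{diag}(L,\overline L),\qquad\mathcal H=\mathcal H_0-\mathcal V.$$
These are bounded symmetric perturbations of real Fourier multipliers, so they are selfadjoint on their maximal domain.

**Lemma 4.2.** *There is $K$, independent of $n$ and $N$, with the following property. For all small $\lambda$ there is $\sigma\in[\sigma_0,K\sigma_0]$ such that, whenever $\operatorname{Im}\tau=\sigma$, the operator $\mathcal H-\tau\sigma_3$ is invertible and*
$$\|(\mathcal H-\tau\sigma_3)^{-1}\|\le\sigma_0^{-K}.$$

We assume both lemmas for the rest of this section. For functions of $(t,z,x)$ put $\|W\|_{\mathcal X}=\|W\|_{H^2}+\|zW\|_2$.

**Lemma 4.3.** *If $e^{-\sigma t}F\in L^2$, the equation $i\partial_tW-LW+\mu f'(U)W=F$ has a unique solution $W=\mathcal SF$ with $e^{-\sigma t}W\in L^2$. Moreover*
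$$\|e^{-\sigma t}W\|_2\le\sigma_0^{-K}\|e^{-\sigma t}F\|_2,\qquad\|e^{-\sigma t}W\|_{\mathcal X}\lesssim\sigma_0^{-4K}\|e^{-\sigma t}F\|_{\mathcal X}.$$

*Proof.* Solve $(i\sigma_3\partial_t-\mathcal H)(W_1,W_2)=(F,\overline F)$ by Fourier transform on the line $\operatorname{Im}\tau=\sigma$. Lemma 4.2 gives existence, uniqueness and the first bound. By uniqueness, $W_2=\overline W_1$.

The equation commutes with $\partial_t$, and its commutators with $\partial_z$ are bounded. So difference quotients bound the derivatives in $(t,z)$ up to order two, with loss $\sigma_0^{-3K}$. The equation then controls $(D_z+D_x+\kappa)^2W$, and hence the $H^2$ norm.

Finally, the commutator of $L$ with $z/\langle\delta z\rangle$ is of first order, with coefficients bounded uniformly in $\delta\in(0,1)$. Apply the first bound to $z\langle\delta z\rangle^{-1}W$ and let $\delta\to0$. ∎

*Proof of Theorem 3.2.* Put $\mathcal N(W)=f(U+W)-f(U)-f'(U)W$. We have $f\in C^{3,\alpha}_{\rm loc}$, with $\alpha=1$ if $p=3$ and $\alpha=\min\{1,p-3\}$ otherwise. For $|W|\le1$ the chain rule gives $|\mathcal N|\lesssim|W|^2$ and
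$$|\partial^2\mathcal N|\lesssim|W||\partial^2W|+|\partial W|^2+|W|^{1+\alpha}.$$
In three dimensions $H^2\subset L^\infty\cap W^{1,4}$. So on the ball $\mathcal B=\{\|W\|_{\mathcal X}\le\lambda^M\}$,
$$\|\mathcal N(W)\|_{\mathcal X}\lesssim\lambda^{M(1+\alpha)},\qquad\|\mathcal N(W)-\mathcal N(\tilde W)\|_2\lesssim\lambda^M\|W-\tilde W\|_2.$$

Let $\chi_1(t)$ be a fixed smooth cutoff of $\sigma_0t$, equal to 1 for $|t|\le2/\sigma_0$. On its support $e^{\pm\sigma t}\approx1$. Also $\|\chi_1\mathcal R\|_{\mathcal X}\lesssim\lambda^{-N-3}\varepsilon^n$. Choose first $M>4KN/\alpha$, and then $n$ with $(1-\theta)n>M+4KN+N+3$. This order is allowed because $K$ does not depend on $n$.

For small $\lambda$, the map
$$W\mapsto\chi_1\,\mathcal S\big(\chi_1(\mathcal R-\mu\mathcal N(W))\big)$$
preserves $\mathcal B$. It is a contraction for the $L^2$ distance, in which $\mathcal B$ is complete. If $W$ is its fixed point, $U+W$ solves (4.1) for $|t|<2/\sigma_0$.

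Now set $W_s(t,x)=W(t,x-ct+s,x)$ for $(t,x)\in\mathbb R^2$ and $s\in[0,1)$. This change of variables is a measure preserving bijection, and in the new variables (4.1) contains no derivative in $s$. So for almost every $s$, the function
$$e^{i(\kappa x-\omega t)}\big(U(x-ct+s,x)+W_s(t,x)\big)$$
solves (1.1) for $|t|<2/\sigma_0$. By Fubini's theorem we can choose such an $s$, and $t_0\in[0,1]$, with
$$\|W_s\|_{H^2(\mathbb R^2)}+\|xW_s(t_0)\|_2\lesssim\lambda^M.$$
We have $H^2(\mathbb R^2)\subset C_b(\mathbb R,H^1)$ and $\lambda^M=o(a)$. Translate time by $t_0$ and multiply by $e^{i\omega t_0}$. Then (3.2) and (3.3) follow from the first claim of Lemma 4.1. ∎

## §5 Proof of Lemma 4.1

For $U=aV(y,x)$ with $y=\lambda z$ we have $LU-\mu f(U)=a\mu\nu\,\mathcal E(V)$, where
$$\mathcal E(V)=\mu\nu^{-1}L(\lambda D_y)V-g^{-1}f(V).$$
We first work on $|y|\le Y=(\log\lambda)^2$. In this section $h=\mathcal O(\delta)$ means that each derivative of $h$ in $(y,x)$ is bounded by $C\delta Y^Ce^{-|y|}$, with $C$ depending on the derivative.

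Expand $w(\kappa+\zeta)=\sum w_j\zeta^j$. For $A=A(y)$ put $\mathcal WA=\sum_{j\le2}\lambda^jw_jD_y^jA$. We have $L(\zeta)w=m(\zeta)w$, where $m(\zeta)=\mu\nu(1+\zeta^2/\lambda^2)+O(\zeta^3)$, and $\lambda^3/\nu\approx\varepsilon$. Comparing powers of $\zeta$ gives, for $A=\mathcal O(\delta)$,
$$\mu\nu^{-1}L(\lambda D_y)\mathcal WA=w_0(A-A'')+\mathcal O(\varepsilon\delta),\qquad\mathcal WA=w_0A+\mathcal O(\varepsilon\delta).\t5.1$$

Suppose $h=\mathcal O(\delta)$ is orthogonal to $w_0$ for each $y$, and set $\mathcal Gh=\mu\nu(H(\kappa)-E(\kappa))^{-1}h$. By Lemma 2.1 and elliptic regularity, this reduced resolvent has norm $O(1/\xi)$ on each $H^s(\mathbb T)$. Therefore
$$\mu\nu^{-1}L(\lambda D_y)\mathcal Gh=h+\mathcal O(\varepsilon\delta),\qquad\mathcal Gh=\mathcal O(\varepsilon\delta).\tag{5.2}$$

If $V=Qw_0+\mathcal O(\varepsilon)$, then $V/Q$ stays in a compact subset of $\mathbb C\setminus\{0\}$, where $f$ is smooth. Writing $f(V)=Q^pf(V/Q)$, we get for $\tilde V=\mathcal O(\delta)$ with $\delta\le\varepsilon$,
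$$f(V+\tilde V)=f(V)+f'(Qw_0)\tilde V+\mathcal O(\varepsilon\delta).\tag{5.3}$$

Let $\psi=g^{-1}f(w_0)-w_0$, which is orthogonal to $w_0$. We construct $V_n=Qw_0+\mathcal O(\varepsilon)$ with $\mathcal E(V_n)=\mathcal O(\varepsilon^n)$. By (5.1)–(5.3) we can start with $V_1=\mathcal WQ+\mathcal G(Q^p\psi)$.

Given $V_n$, write $\mathcal E(V_n)=r(y)w_0+h$ with $h\perp w_0$. By gauge invariance and translation invariance in $y$, the real inner products of $\mathcal E(V_n)$ with $iV_n$ and $\partial_yV_n$ reduce to boundary terms at $y=\pm Y$. These are $O(\lambda^\infty)$. So, after changing $r$ by a term $\mathcal O(\varepsilon^{n+1})$, we may assume
$$\int_{-Y}^YQ\operatorname{Im}r=\int_{-Y}^YQ'\operatorname{Re}r=0.\tag{5.4}$$

We now solve $A-A''-f'(Q)A=-r$. Its real and imaginary parts have the form $-v''+(1-lQ^{p-1})v=\rho$, with $l=p$ and $l=1$. The homogeneous equations have the solutions $\phi_1=Q'$ and $\phi_1=Q$, respectively. Each has a second solution $\phi_2=O(e^{|y|})$ with $\phi_1\phi_2'-\phi_1'\phi_2=1$. Take
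$$v(y)=\phi_1(y)\int_0^y\phi_2\rho+\phi_2(y)\int_y^Y\phi_1\rho.$$
By (5.4), $\int_y^Y$ can be replaced by $-\int_{-Y}^y$, so $A=\mathcal O(\varepsilon^n)$. Set
$$V_{n+1}=V_n+\mathcal WA+\mathcal G\big(\psi\,f'(Q)A-h\big).$$
Since $f'(Qw_0)(w_0A)=f(w_0)\,f'(Q)A$, formulas (5.1)–(5.3) give $\mathcal E(V_{n+1})=\mathcal O(\varepsilon^{n+1})$.

Finally let $U=a\chi(y/Y)V_n$. Here $\chi\in C_c^\infty(-1,1)$ has values in $[0,1]$, equals 1 on $[-\frac12,\frac12]$, and has $\chi^{p-1}$ smooth. The cutoff produces errors $O(\lambda^\infty)$, because $e^{-Y/2}=O(\lambda^\infty)$. Moreover $V_n/Q-w_0=o(1)$ with all derivatives, and $a^{p-1}\approx\nu$. The three claims follow, with $C_0$ depending only on $p$ and $P$. ∎

## §6 Resonant pairs

The off diagonal entries of $\mathcal V$ couple pairs of Bloch waves whose quasimomenta add up to about $2\kappa$. We show that if such a pair is resonant, and one member travels with the soliton, then that member is at the carrier frequency.

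**Lemma 6.1.** *Fix two branches $i,j$. Suppose that, along a sequence $\lambda\to0$, bounded numbers $\zeta_1,\zeta_2$ satisfy*
$$\zeta_1+\zeta_2=o(\xi),\qquad m_i(\zeta_1)+m_j(\zeta_2)=o(\xi^3),\qquad m_i'(\zeta_1)=o(\xi^2).$$
*Then along a subsequence, for some integer $l$,*
$$\zeta_1=2\pi l+o(\xi),\qquad m_i(\zeta_1)=-2\pi cl+o(\xi^3).$$

*Proof.* Let $\eta=\kappa-k_*=-\mu\xi$. Along a subsequence, write $\kappa+\zeta_1=k_1+\delta_1$ and $\kappa+\zeta_2=k_2+\delta_2$, with $k_1,k_2$ fixed and $\delta_1,\delta_2\to0$. In the limit,
$$k_1+k_2=2k_*,\qquad E_i(k_1)+E_j(k_2)=2E_*,\qquad E_i'(k_1)=c_*.$$
Put $G_1(\delta)=E_i(k_1+\delta)-E_i(k_1)-c_*\delta$, and define $G_2$ likewise from $E_j$ and $k_2$. By (2.3) the hypotheses become
$$\delta_1+\delta_2=2\eta+o(\xi),\qquad G_1'(\delta_1)=-e\eta^2+o(\xi^2),$$
$$G_1(\delta_1)+G_2(\delta_2)=-\tfrac23e\eta^3+o(\xi^3).$$

If $G_1''(0)\ne0$, then $\delta_1=O(\xi^2)$ and we put $s_1=0$. Otherwise $E_i(k_1)$ is an inflection energy of velocity $c_*$, with coefficient $e_1\ge e$. In that case $\delta_1/\eta\to s_1$ along a subsequence, where $e_1s_1^2=e$. In both cases $|s_1|\le1$ and $G_1(\delta_1)=-\frac13es_1\eta^3+o(\xi^3)$. Consequently
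$$\delta_2/\eta\to s_2:=2-s_1\ge1,\qquad G_2(\delta_2)=-\tfrac13es_2\eta^3+o(\xi^3).$$

This forces $G_2'(0)=G_2''(0)=0$. So $E_j(k_2)$ is an inflection energy of velocity $c_*$, and its coefficient $e_2\ge e$ satisfies $e_2s_2^2=e$. Hence $s_1=s_2=1$ and $e_1=e_2=e$.

By the choice made in §2, both energies are at least $E_*$, so both equal $E_*$. Thus $k_1=k_*+2\pi l$, and $E_i(k)=E(k-2\pi l)$ near $k_1$. Since $\delta_1=\eta+o(\xi)$, and $m(\zeta)=o(\xi^3)$ for $\zeta=o(\xi)$, the conclusion follows. ∎

## §7 Estimates near the carrier frequency

For $J\subset\mathbb R$ we write $1_J$ for the projection $1_J(D_z)$. Let $J_0=[-\xi/2,\xi/2]$. On the range of $1_{J_0}$ consider
$$\mathcal A=1_{J_0}\sigma_3\mathcal H,\qquad\mathcal A_0=\sigma_3\mathcal H_0.$$
The operator $\mathcal A_0$ is selfadjoint, and its fibers have eigenvalues $\pm m_j(\pm\zeta)$. By (2.3), for $\zeta\in J_0$,
$$\nu\Big(1+\frac{\zeta^2}{4\lambda^2}\Big)\le\mu\,m(\zeta)\le C\xi^3.\tag{7.1}$$
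Also $\operatorname{dist}(\kappa+\zeta,\pi\mathbb Z)\ge\xi/2$ there. So by Lemma 2.1 the other eigenvalues have modulus at least $2c_1\xi$, with $c_1>0$ fixed.

Let $\Pi$ and $\mathcal P$ be the Riesz projections of $\mathcal A_0$ and $\mathcal A$ for the circle $|\tau|=c_1\xi$. Since $\|\mathcal A-\mathcal A_0\|\le C_0\nu$,
$$\|\mathcal P-\Pi\|\lesssim\nu/\xi,\qquad\|\mathcal A\mathcal P\|\lesssim\xi.\tag{7.2}$$

**Lemma 7.1.** *There is $n_0$, depending only on $C_0$, such that for small $\lambda$ the inequality $\mu\langle\mathcal HW,W\rangle\ge\frac\nu2\|W\|^2$ holds on a subspace of codimension at most $n_0$ of $\operatorname{Ran}\mathcal P$.*

*Proof.* For $W\in\operatorname{Ran}\mathcal P$, (7.2) gives $\|(1-\Pi)W\|\lesssim\nu\xi^{-1}\|W\|$. Applying this to $\mathcal AW$ gives $\|\mathcal H_0(1-\Pi)W\|\lesssim\nu\|W\|$. Therefore
$$\langle\mathcal HW,W\rangle=\langle\mathcal H\Pi W,\Pi W\rangle+o(\nu)\|W\|^2.$$

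The Fourier transform of $\Pi W$ has the form $\big(\hat A_1(\zeta)w(\kappa+\zeta),\hat A_2(\zeta)\overline{w(\kappa-\zeta)}\big)$. Thus $\Pi W$ differs from $(A_1w_0,A_2\overline{w_0})$ by $O(\xi)\|W\|$ in norm. By (7.1), with $A=(A_1,A_2)$,
$$\mu\langle\mathcal HW,W\rangle\ge\nu\int\Big(\frac{|A'|^2}{4\lambda^2}+(1-C_0e^{-\lambda|z|})|A|^2\Big)dz-o(\nu)\|W\|^2.$$
The fixed operator $-\frac14\partial_y^2-C_0e^{-|y|}$ has finitely many eigenvalues below $-\frac14$. It suffices to take $A_1,A_2$ orthogonal to the corresponding eigenfunctions, rescaled by $y=\lambda z$. ∎

For a nonzero integer $l$ with $|l|\le2n_0+1$, call the line $\operatorname{Im}\tau=l\sigma_0$ *bad* if it contains a point $\tau$ with $|\operatorname{Re}\tau|\le\xi^3$ such that, for some unit vector $W$,
$$\|(\mathcal A-\tau)W\|\le\delta:=\sigma_0^{2n_0+2}.$$

**Lemma 7.2.** *For small $\lambda$ there are at most $n_0$ bad lines in each of the upper and lower half planes.*

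*Proof.* Suppose that $(\tau_j,W_j)$, $0\le j\le n_0$, correspond to distinct bad lines in one half plane. The contour integral for $\mathcal P$ gives $\|(1-\mathcal P)W_j\|\lesssim\delta/\xi$. So we may assume that $W_j\in\operatorname{Ran}\mathcal P$, with $\delta$ replaced by $C\delta$.

The symmetry of $\mathcal H$ yields $(\tau_i-\overline{\tau_j})\langle\sigma_3W_i,W_j\rangle=O(\delta)$. Since $|\tau_i-\overline{\tau_j}|\ge2\sigma_0$, we obtain
$$|\langle\mathcal HW_i,W_j\rangle|\lesssim\delta/\sigma_0\quad\text{for all }i,j.$$

Let $W=\sum b_jW_j$. Apply $\prod_{i\ne j}(\mathcal A-\tau_i)$ to $W$, and use (7.2) and $|\tau_i-\tau_j|\ge\sigma_0$. We find
$$\sigma_0^{n_0}|b_j|\lesssim\|W\|+\delta\max_i|b_i|.$$
Hence $\max|b_j|\lesssim\sigma_0^{-n_0}\|W\|$. So the $W_j$ span a space of dimension $n_0+1$, on which
$$|\langle\mathcal HW,W\rangle|\lesssim\delta\sigma_0^{-2n_0-1}\|W\|^2=\sigma_0\|W\|^2.$$
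As $N\ge4$, we have $\sigma_0=o(\nu)$. This contradicts Lemma 7.1. ∎

## §8 Proof of Lemma 4.2

Let $K=2n_0+3$. By Lemma 7.2 there is $\sigma=l\sigma_0$, with $1\le l\le2n_0+1$, such that neither of the lines $\operatorname{Im}\tau=\pm\sigma$ is bad. It is enough to prove on both lines that
$$\|W\|\le\sigma_0^{-K}\|(\mathcal H-\tau\sigma_3)W\|.$$
Indeed, the estimate on the lower line concerns the adjoint and gives surjectivity. Suppose instead that
$$\|W\|=1,\qquad\|(\mathcal H-\tau\sigma_3)W\|\le\sigma_0^K.$$
Conjugation by $e^{2\pi i(z-x)}$ replaces $\mathcal H$ by $\mathcal H-2\pi c\sigma_3$. So we may assume that $\tau_0=\operatorname{Re}\tau$ satisfies $|\tau_0|\le\pi c$.

Set $\Lambda=\xi\varepsilon^{1/2}$. Then
$$\lambda/\Lambda=\varepsilon^{1/2},\qquad\nu/\Lambda^3\approx\varepsilon^{1/2}.$$
Define
$$S_\pm=\{\zeta:\ |m_j(\pm\zeta)\mp\tau_0|\le\Lambda^3\text{ for some }j\},\qquad S=S_+\cup S_-.$$
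Off $S$, the fiber $R_0(\zeta)$ of $(\mathcal H_0-\tau\sigma_3)^{-1}$ has norm at most $\Lambda^{-3}$.

Since $E_j\ge0$, there is a fixed $Z$ with $S_+\subset(-Z,\infty)$ and $S_-\subset(-\infty,Z)$. On $[-Z-1,Z+1]$ only finitely many branches contribute to $S$. By Lemma 2.1, each has a bounded number of monotonicity intervals there, and $|m_j''|+|m_j'''|\gtrsim1$. So this part of $S$ consists of a bounded number of intervals of length $O(\Lambda)$.

Cut $\mathbb R$ at the endpoints of those components of the open $\Lambda$-neighborhood of $S$ which meet $[-Z,Z]$. If there are none, cut at 0. We obtain a bounded number of intervals $J$, whose endpoints are at distance at least $\Lambda$ from $S$. Any $J$ which meets both $S_+$ and $S_-$ lies in $[-Z-1,Z+1]$ and has length $O(\Lambda)$.

**Claim.** *For each of these intervals, $\|(\mathcal H-\tau\sigma_3)1_JW\|\lesssim\sigma_0^K$.*

*Proof.* By Lemma 4.1, $|\widehat{\mathcal V}(\zeta,x)|\lesssim\nu\lambda^{-1}\langle\zeta/\lambda\rangle^{-j}$ for every $j$. So $\|1_I\mathcal V1_{I'}\|=O(\lambda^\infty)$ whenever $\operatorname{dist}(I,I')\gtrsim\Lambda$.

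Let $\zeta_0$ be a cut point, and let $h(r)=\|1_{\{|\zeta-\zeta_0|<r\}}W\|$. For $r\le\Lambda$ and any fixed $j$,
$$\Lambda^3h(r)\le\sigma_0^K+C_0\nu\,h\big(r+\tfrac\Lambda{2j}\big)+O(\lambda^\infty).$$
Iterating $j$ times, with $j$ large, gives $\nu h(\Lambda/2)\lesssim\sigma_0^K$. This bounds the contribution to $[1_J,\mathcal V]W$ of the frequencies within $\Lambda/2$ of the endpoints of $J$. The remaining frequencies contribute $O(\lambda^\infty)$. ∎

Choose $J$ with $\|1_JW\|\gtrsim1$ and normalize. We may now assume
$$W=1_JW,\qquad\|W\|=1,\qquad F:=(\mathcal H-\tau\sigma_3)W,\qquad\|F\|\lesssim\sigma_0^K.$$
There are three cases.

*Case 1: $J$ misses $S_+$ or $S_-$.* Suppose it misses $S_-$, the other case being symmetric. The second row of the equation gives
$$\|W_2\|\le\Lambda^{-3}(\|F\|+C_0\nu)=o(1).$$
The imaginary part of $\langle F,W\rangle$ gives
$$\big|\|W_1\|^2-\|W_2\|^2\big|\le\|F\|/\sigma=o(1).$$
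This contradicts $\|W\|=1$.

*Case 2: $J$ meets both sets, and $|m_j'(\pm\zeta)|\ge\xi^2\varepsilon^{1/2}$ whenever $\zeta\in J$ and $|m_j(\pm\zeta)\mp\tau_0|\le\Lambda^3$.* Change variables on each monotonicity interval to get
$$\int_{J\cap S}\|R_0(\zeta)\|\,d\zeta\lesssim\xi^{-2}\varepsilon^{-1/2}\log(1/\sigma_0).$$
This integral bounds the norm of $1_{J\cap S}R_0$ from $L^1_zL^2_x$ to $L^\infty_zL^2_x$. So with $\rho=e^{-\lambda|z|/2}$,
$$\nu\|\rho1_JR_0\rho\|\lesssim\nu\Lambda^{-3}+\nu\lambda^{-1}\xi^{-2}\varepsilon^{-1/2}\log(1/\sigma_0)\lesssim\varepsilon^{1/2}\log(1/\sigma_0)=o(1).$$
We have $W=1_JR_0(F+\mathcal VW)$, with $|\mathcal V|\le C_0\nu\rho^2$ and $\|R_0\|\le1/\sigma_0$. It follows that $\|\rho W\|\lesssim\sigma_0^{K-1}$, and then that $\|W\|\lesssim\sigma_0^{K-2}$. This is a contradiction, since $K\ge3$.

*Case 3: the remaining case.* For one choice of sign there are $\zeta,\zeta'\in J$ and branches $i,j$ with
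$$|m_i(\pm\zeta)\mp\tau_0|\le\Lambda^3,\qquad|m_j(\mp\zeta')\pm\tau_0|\le\Lambda^3,\qquad|m_i'(\pm\zeta)|<\xi^2\varepsilon^{1/2}.$$
Suppose this occurs along a sequence $\lambda\to0$. After passing to a subsequence, Lemma 6.1 applies with $\zeta_1=\pm\zeta$ and $\zeta_2=\mp\zeta'$. Since $|\tau_0|\le\pi c$, the integer in that lemma is 0. Thus $\zeta=o(\xi)$ and $\tau_0=o(\xi^3)$.

For small $\lambda$ we conclude that $J\subset J_0$, $|\tau_0|\le\xi^3$ and $\|(\mathcal A-\tau)W\|\le\sigma_0^{K-1}$. So the line through $\tau$ is bad, contrary to the choice of $\sigma$. ∎

## §9 Proof of Theorem 3.1

We use van der Corput's lemma in the following form, see [Ste, Ch. VIII]. If $|\Phi''|\ge b$ on an interval, then
$$\Big|\int e^{i\Phi}\psi\Big|\le Cb^{-1/2}(\|\psi\|_\infty+\|\psi'\|_1).$$
We first estimate a single band, with constants independent of the sizes of the adjacent gaps.

**Lemma 9.1.** *For $t\ge1$,*
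$$\|1_{\Sigma_n}(H)e^{-itH}\|_{L^1\to L^4}\lesssim\langle n\rangle^Ct^{-1/4}\log^2(2+t).$$

*Proof.* The kernel is
$$\frac1{2\pi}\int_{n\pi<|k|<(n+1)\pi}e^{-itE(k)+ik(x-y)}w(k,x)\overline{w(k,y)}\,dk,$$
with $w(k)$ a normalized eigenfunction of $H(k)$ for $E(k)$. For a suitable choice of phase, $\partial_kw$ is the reduced resolvent applied to $-2(D_x+k)w$. So Lemma 2.1 and elliptic regularity give
$$\|w\|_\infty\lesssim\langle n\rangle^C,\qquad\|\partial_kw\|_\infty\lesssim\frac{\langle n\rangle^C}{\operatorname{dist}(k,\pi\mathbb Z)}.$$
A set of quasimomenta of measure $s$ contributes $O(\langle n\rangle^Cs)$ to the $L^1\to L^\infty$ norm. By Plancherel's theorem it contributes $O(\langle n\rangle^Cs^{1/2})$ to the $L^1\to L^2$ norm.

By Lemma 2.1 and (2.2), $\varrho'$ is monotone on $\Sigma_n$ and $|E''|\gtrsim\min\{1,|\varrho'|\}$. Moreover, for $s\le1$ the set of $k$ with $|\varrho'|\le s$ has measure $O(\langle n\rangle^Cs)$. So the region where $|\varrho'|\le1/t$ or $\operatorname{dist}(k,\pi\mathbb Z)\le1/t$ contributes $O(\langle n\rangle^Ct^{-3/4})$ to the $L^1\to L^4$ norm.

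Split the rest into $O(\log(2+t))$ intervals on which $\min\{1,|\varrho'|\}\approx2^{-l}$. Up to a factor $C\langle n\rangle^C$, each contributes $2^{-l/2}$ to the $L^1\to L^2$ norm and $2^{l/2}t^{-1/2}\log(2+t)$ to the $L^1\to L^\infty$ norm. Take the geometric mean and sum. ∎

*Proof of Theorem 3.1.* Fix a small $\delta'>0$ and an integer $M\ge1+2/\delta'$. Let $R=R_1t^{\delta'}$, with $R_1$ a large constant.

Starting from $b_0=1$, define constants $\Omega_j$ and smooth periodic functions $b_j$ by
$$2ib_{j+1}'=-b_j''+Pb_j-\sum_{l\le j}\Omega_lb_{j-l},\qquad0\le j<M.$$
Here $\Omega_j$ is chosen so that the right side has mean zero. Put $b(x,k)=\sum_{j\le M}b_j(x)k^{-j}$ and $\Omega(k)=k^2+\sum_{j<M}\Omega_jk^{-j}$. Then
$$(H(k)-\Omega(k))b=\sum_{j\ge M}r_j(x)k^{-j},\tag{9.1}$$
a finite sum with smooth periodic coefficients. Pairing (9.1) with $b$ shows that the $\Omega_j$ are real.

Let $\varphi$ be smooth, equal to 0 on $[-1,1]$ and to 1 outside $[-2,2]$. The operator
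$$B=\sum_{j=1}^Mb_j(x)D^{-j}\varphi(D/R)$$
has norm $O(1/R)$ on $L^1$ and on $L^2$. So $\tilde h=(1+B)^{-1}h$ satisfies $\|\tilde h\|_{L^1\cap L^2}\lesssim\|h\|_{L^1\cap L^2}$, and
$$h=h_0+b(x,D)\varphi(D/R)\tilde h,\qquad h_0=(1-\varphi(D/R))\tilde h.$$

For the second term, put $v(s)=b(x,D)e^{-is\Omega(D)}\varphi(D/R)\tilde h$. We have $\Omega''\ge1$ for $|k|\ge R$. Van der Corput's lemma and interpolation with $L^2$ give
$$\|v(t)\|_4\lesssim t^{-1/4}\|\tilde h\|_{4/3}.$$
By (9.1) and Duhamel's formula,
$$\|e^{-itH}v(0)-v(t)\|_{H^1}\lesssim tR^{1-M}\|\tilde h\|_2\lesssim t^{-1}\|h\|_2.$$

Finally, $\|h_0\|_1\lesssim\|h\|_1$, and $\|H^jh_0\|_2\lesssim R^{2j}\|h\|_2$ for every $j$. So the projection of $h_0$ on the bands with $n\ge R^2$ has $H^1$ norm $O(t^{-1})\|h\|_2$. By Lemma 9.1, the other bands contribute at most $CR^Ct^{-1/4}\log^2(2+t)\|h\|_1$, where the exponent of $R$ does not depend on $\delta'$. Taking $\delta'$ small completes the proof. ∎
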